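# Fano manifolds of large dimension in quotients of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a connected semisimple group $G$. We determine all faithful representations $V$ for which $\mathbb P(V)/\!/G$ contains, in its free locus, a Fano complete intersection of sufficiently large dimension. Besides the Kronecker moduli spaces, which include the Grassmannians, there are exactly six series, all of index at most 3. We deduce that the Brauer groups which occur are $0$ and $\mathbb Z/2$, and we extend the classification to zero loci in homogeneous vector bundles when $G$ is simple.

## INTRODUCTION

Let $G$ be a connected complex semisimple group, $V$ a faithful $G$-module and $Y=\mathbb P(V)/\!/G$. Let $Y^\circ\subset Y$ be the open set over which $\mathbb C^*\cdot G$ acts freely. For $G=SL_k$ and $V=(\mathbb C^k)^N$ we get $Y^\circ=Y=Gr(k,N)$. A *Fano complete intersection for* $(G,V)$ is a smooth Fano variety $X\subset Y^\circ$ of codimension $c$ which is the zero scheme in $Y$ of $c$ homogeneous invariants. We ask which pairs $(G,V)$ can take the place of the Grassmannian as a source of Fano manifolds.

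**Theorem 1.** *For every $G$ there is a number $n_0(G)$ with the following property. If $X$ is a Fano complete intersection for $(G,V)$ and $\dim X\ge n_0(G)$, then $(G,V)$ is isomorphic to one of the pairs below. Here $U$, $U_1$, $U_2$ are standard modules and $\mathbb C$ is the trivial module.*

| Type | $G$ | $V$ | Index of $X$ |
|---|---|---|---|
| I | $SL_a\times SL_b$, $\gcd(a,b)=1$ | $(\mathbb C^a\otimes\mathbb C^b)^N$ | unbounded |
| II | $SL_3$ | $U^N\oplus S^2U^*$ | $1$ |
| III | $SL_2$ | $U^N\oplus\mathbb C^M$, $M\ge1$ | $\le 3$ |
| IV | $SO_3$ | $U^N\oplus\mathbb C^M$ | $1$ |
| V | $SL_2\times SL_2$ | $U_1^{N_1}\oplus U_2^{N_2}$ | $\le3$ |
| VI | $Sp_4$ | $U^N$ | $\le3$ |
| VII | $SO_4$ | $U^N$ | $1$ |

The quotients of type I are the smooth Kronecker moduli spaces [Dr], [Ki]. For $b=1$ they are the Grassmannians. By the boundedness of Fano manifolds [KMM], a group which is not in the table yields only finitely many deformation types, even when all its faithful representations are taken together.

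**Theorem 2.** *Each of the types II–VII occurs, with the largest index allowed by the table, in every even dimension $\ge4$. For suitable $n_0(G)$, every $X$ as in Theorem 1 has Picard group $\mathbb Z$, and its Brauer group $\operatorname{Tors}H^3(X,\mathbb Z)$ is $\mathbb Z/2$ in types IV and VII and zero otherwise.*

A module $E$ for $\mathbb C^*\cdot G$ defines a homogeneous vector bundle, and an equivariant polynomial map $s:V\to E$ defines a section. We call $E$ *globally generated* if the values of these maps span $E$ at every semistable vector. A *Fano zero locus* is a smooth Fano zero scheme of codimension $\dim E$ of such a section, all of whose semistable zeroes lie over $Y^\circ$.

**Theorem 3.** *For suitable $n_0(G)$, let $X$ be a Fano zero locus in a globally generated $E$, with $\dim X\ge n_0(G)$. Then either $X$ is a complete intersection, or $V$ has a submodule of codimension $\le n_0(G)$ on which $G$ acts through a pair of type I. If $G$ is simple, then in the second case $Y$ is a Grassmannian.*

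So, for a fixed simple group and in large dimension, the zero loci on Grassmannians studied by Küchle [Kü1], [Kü2] are the only ones apart from the series II, III, IV and VI.

Mukai [Mu] described Fano manifolds by homogeneous bundles, and Coates, Corti, Galkin and Kasprzyk [CCGK] used more general quotients as ambient spaces. Przyjalkowski and Shramov [PS] showed that toric ambient spaces give only weighted complete intersections in Picard rank one. The closest earlier work is that of Ottem and Rennemo [OR]. They constructed series VII, the first Fano manifolds with torsion in $H^3$, and observed that the corresponding linear sections for $SO_6,SO_8,\dots$ are never smooth and Fano. Our computation of $H^3$ follows theirs. Types V and VI are sections of joins of Grassmannians and of Pfaffian varieties. No novelty is claimed for individual examples; the point is that the list is complete. In particular, no fixed semisimple group gives an analogue of their series with odd torsion.

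The proof rests on one count. Every eigenspace of an element $h\in G$ forces $X$ to have many equations whose degree is divisible by the order of the eigenvalue. This is a non-abelian form of the familiar divisibility condition for weighted complete intersections (cf. [PST]). For most $(G,V)$ there is an $h$ whose eigenspaces together use up the whole anticanonical degree, up to a bounded error. No further eigenvalues can then occur, and this determines the weights of $V$. The remaining groups are of type A and are treated directly.

## 1.

Put $\hat G=\mathbb C^*\cdot G\subset GL(V)$ and $d=|G\cap\mathbb C^*|$. Let $V^{ss}$ be the complement of the null cone, so that $Y=V^{ss}/\!/\hat G$. A point of $Y$ lies in $Y^\circ$ if no vector above it has a nontrivial stabilizer in $\hat G$. By Luna's slice theorem [Lu1], $Y^\circ$ is open and $V^{ss}\to Y$ is a principal $\hat G$-bundle over it.

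The character $\theta(tg)=t^d$ of $\hat G$ defines a line bundle $H$ on $Y^\circ$, which is ample on complete subvarieties. A nonzero invariant of degree $e$ has $d\mid e$ and is a section of $(e/d)H$. The Euler sequence gives $-K_{Y^\circ}=(\dim V/d)H$. Thus, if $X$ is a Fano complete intersection of positive dimension with equations $f_1,\dots,f_c$ of degrees $e_1,\dots,e_c$, then

$$\dim X=\dim V-\dim G-1-c,\qquad -K_X=iH,\qquad i=\frac{\dim V-\sum e_j}{d}>0.\tag{1.1}$$

For $\varepsilon\in\mathbb C^*$ put $c(\varepsilon)=\#\{j:\varepsilon^{e_j}=1\}$. This number depends only on the order of $\varepsilon$. It is at most $c=c(1)$, with equality for $\varepsilon\in\mu_d$. Moreover

$$\sum_{\varepsilon}c(\varepsilon)=\sum_j e_j=\dim V-di<\dim V.\tag{1.2}$$

Fix a maximal torus $T\subset G$. For $h\in T$ let $V(h,\varepsilon)$ be the $\varepsilon$-eigenspace of $h$. Let $b(h,\varepsilon)$ be the dimension of its image in the affine quotient $V/\!/G$.

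**(1.3) Lemma.** *If $h\ne\varepsilon\cdot\mathrm{id}$, then $c(\varepsilon)\ge b(h,\varepsilon)$.*

*Proof.* The closure $B$ of the image is a cone. The element $\varepsilon^{-1}h\neq1$ of $\hat G$ fixes $V(h,\varepsilon)$, so the projectivization of $B$ lies in $Y\setminus Y^\circ$. Hence the $f_j$ cut out only the vertex of $B$. Those with $\varepsilon^{e_j}\ne1$ vanish identically on $B$, since $f_j(v)=f_j(hv)=\varepsilon^{e_j}f_j(v)$. Now apply Krull's theorem. ∎

We need two standard facts. A semisimple group $L$ has no nontrivial characters, so Rosenlicht's theorem gives, for every $L$-module $W$,

$$\dim W/\!/L\ge\dim W-\dim L.\tag{1.4}$$

If $\Gamma'\subset\Gamma$ are reductive groups acting on $V$, then $V^{\Gamma'}/\!/N_\Gamma(\Gamma')\to V/\!/\Gamma$ is finite [Lu2]. Take $h$ of finite order, $\Gamma=\langle G,\varepsilon\rangle$ and $\Gamma'=\langle\varepsilon^{-1}h\rangle$. We obtain

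$$b(h,\varepsilon)=\dim V(h,\varepsilon)/\!/Z_G(h)^\circ.\tag{1.5}$$

## 2.

Fix $G\ne1$ and a sequence of Fano complete intersections with $\dim X\to\infty$. To obtain the list in Theorem 1 it suffices to find a subsequence whose members are in the table. We pass to subsequences freely. The symbols $O(1)$ and $\to\infty$ refer to the sequence.

If $\omega$ is a fundamental coweight, we call $\langle\chi,\omega\rangle$ the *$\omega$-level* of a weight $\chi$.

**(2.1) Lemma.** *Suppose $V$ has an irreducible summand whose highest weight tends to infinity on some simple factor. Let $\omega$ be a fundamental coweight of this factor, $\ell\ge7$ a prime, and $h=\exp(2\pi\sqrt{-1}\,\omega/\ell)$. Then there are $\ell$ values of $\varepsilon$ with $\dim V(h,\varepsilon)\to\infty$ and*
$$b(h,\varepsilon)\ge\dim V(h,\varepsilon)-\dim G.$$

*Proof.* The levels of the summand form a progression with step 1. Its ends tend to $-\infty$ and $+\infty$, since the inverse Cartan matrix of the factor has positive entries. So there are $\ell$ eigenspaces $W$ whose parts $W_+$ and $W_-$ of positive and negative level both have dimension tending to infinity.

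Roots have level at most 6 in absolute value. Hence $Z_G(h)^\circ=L\cdot S$, with $L$ semisimple and $S$ the one-dimensional torus given by $\omega$. By (1.4), both $W_+$ and $W_-$ carry nonconstant $L$-invariants. Thus $S$ acts on the domain $\mathbb C[W]^L$ with weights of both signs, and $\dim W/\!/LS=\dim W/\!/L-1$. Conclude by (1.4) and (1.5). ∎

**(2.2) Proposition.** *We may assume that*
$$V=V_0\oplus\bigoplus_k V_k^{N_k},\qquad N_k\to\infty,$$
*with a fixed module $V_0$ and finitely many fixed irreducible modules $V_k$, none of which occurs in $V_0$. The group $G$ acts faithfully on $\bigoplus V_k$.*

*Proof.* Suppose the dimensions of the irreducible summands are unbounded. Let $Z$ be the centre of $G$ and $r=\max(7,|Z|)$. There is a non-scalar $h$ with at most $r$ eigenvalues, all of which satisfy the inequality in (2.1). Indeed, if $Z$ contains a non-scalar element, take this element and use (1.4). Otherwise all weights are congruent modulo the root lattice, and we take the element in (2.1) for $\ell=7$.

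By (1.2) and (1.3), $c(\varepsilon)\le r\dim G$ for all but $r$ values of $\varepsilon$. This contradicts (2.1) and (1.3) for a prime $\ell>r$. So only finitely many irreducible modules occur, and a subsequence has the stated form.

If the action on $\bigoplus V_k$ had a kernel, this kernel would contain some $h\in T\setminus\{1\}$. Then $c\ge b(h,1)\ge\dim V-O(1)$, and $\dim X$ would be bounded. ∎

We call the $V_k$ the *large* summands. Let $\Phi$ be the set of their weights, and put $\Phi(h,\varepsilon)=\{\chi\in\Phi:\chi(h)=\varepsilon\}$.

A nonempty set $\Sigma$ of weights of $V$ is *balanced* if it satisfies a relation $\sum_{\chi\in\Sigma}a_\chi\chi=0$ with all $a_\chi>0$, and at most one of its elements lies outside $\Phi$.

**(2.3) Lemma.** *Let $\Sigma$ be balanced, with $\chi(h)=\varepsilon$ for all $\chi\in\Sigma$. Then $V(h,\varepsilon)$ contains a semistable vector, and*
$$b(h,\varepsilon)\ge\sum_{\chi\in\Sigma\cap\Phi}\dim V_\chi-O(1).$$

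*Proof.* Choose Hermitian metrics invariant under a maximal compact subgroup, and orthonormal weight bases of the $V_k$. Let $v_1,\dots,v_m$ be the basis vectors with weight in $\Sigma$, where $v_l\in V_{k(l)}$. If $\Sigma\not\subset\Phi$, let $v_0\in V_0$ be a unit vector of the remaining weight; otherwise put $v_0=0$. Splitting the coefficients $a_\chi$, we get a positive relation with coefficients $a_l$ among the weights of these vectors. Consider
$$u=\sqrt{a_0}\,v_0+\sum_l\sqrt{a_l}\;v_l\otimes w_l\ \in\ W=\mathbb Cv_0\oplus\bigoplus_l v_l\otimes\mathbb C^{N_{k(l)}},$$
where the $w_l$ are distinct standard basis vectors.

The terms of $u$ are weight vectors in mutually orthogonal submodules. So the moment map vanishes at $u$, and the orbit $Gu$ is closed [KN]. The group $\mathbb C^*\times\prod GL_{N_k}$ commutes with $G$, and its orbit through $u$ is dense in $W$. Hence a dense open subset of $W$ consists of vectors with closed $G$-orbit. On this subset the fibres of the map to $V/\!/G$ have dimension at most $\dim G$. ∎

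**(2.4)** We recognize balanced sets as follows.

(a) A nonempty subset of $\Phi$ is balanced if it is stable under a subgroup of the Weyl group which fixes no nonzero vector. Indeed, its elements sum to zero.

(b) The weights in $\Phi$ of $\omega$-level $s$ are permuted by the stabilizer of $\omega$. Their average is therefore $s$ times a fixed vector. So a union of level sets is balanced if it contains levels of both signs, or if it consists of level zero alone.

(c) A minimal balanced set is a *circuit*. Its linear relations are the multiples of one relation with coprime positive integers $a_\chi$, and we call $m=\sum a_\chi$ its *degree*. Let $\varepsilon$ be a primitive $m$-th root of unity. Then $\chi\mapsto\varepsilon$ defines a homomorphism on the lattice spanned by the circuit, and this extends to the character lattice of $T$. Thus some $h\in T$ takes the value $\varepsilon$ on the whole circuit.

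## 3.

Let $p$ be a prime. We call $h\in T$ *$p$-critical* if $h$ is not scalar, $h^p$ is scalar, and every nonempty $\Phi(h,\varepsilon)$ is balanced.

**(3.1) Proposition.** *Let $h$ be $p$-critical. Then:*

(i) $c(\varepsilon)=\dim V(h,\varepsilon)+O(1)\to\infty$ *for* $\varepsilon\in\mu_p$, *and* $c(\varepsilon)=O(1)$ *otherwise;*

(ii) $d$ *divides* $p$, *and every circuit meeting* $\Phi$ *has degree* $1$ *or* $p$;

(iii) *if the restriction of $\Phi$ to some simple factor contains a pair $\pm\chi\ne0$, then $p=2$.*

*Proof.* The eigenvalues of $h$ lie in one coset of $\mu_p$. On this coset $c(\varepsilon)\ge\dim V(h,\varepsilon)-O(1)$, by (1.3) and (2.3). These dimensions add up to $\dim V$. So (1.2) gives equality up to $O(1)$, and $c(\varepsilon)=O(1)$ outside the coset.

Some $c(\varepsilon)$ tends to infinity, hence so does $c(1)$, and the coset is $\mu_p$. By faithfulness $h$ has an eigenvalue $\ne1$ on a large summand. Since $c(\varepsilon)$ depends only on the order of $\varepsilon$, this proves (i).

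As $c(\varepsilon)=c(1)$ on $\mu_d$, we get $d\mid p$. For a circuit of degree $m$ meeting $\Phi$, take $\varepsilon$ and the torus element from (2.4c). If that element is scalar, then $\varepsilon\in\mu_d$. Otherwise $c(\varepsilon)\to\infty$ by (1.3) and (2.3). In both cases $m\mid p$.

For (iii), let $\Sigma\subset\Phi$ consist of the weights restricting to $\pm\chi$. Averaging over the Weyl groups of the other factors shows that $0$ lies in its convex hull. So $\Sigma$ contains a circuit. The coefficients over $\chi$ and over $-\chi$ have the same sum, so the degree is even. ∎

**(3.2) Proposition.** *If there is a $2$-critical element, then $(G,V)$ is of one of the types III–VII, or $G=SL_2$ and $V=U^N$.*

*Proof.* By (3.1ii) the circuits meeting $\Phi$ have the form $\{0\}$ or $\{\chi,-\chi\}$. Every element of $\Phi$ lies in a circuit inside its Weyl orbit, so $\Phi=-\Phi$. Write $\Phi\setminus\{0\}=\{\pm\chi_1,\dots,\pm\chi_r\}$.

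A minimal linear dependence among the $\chi_j$ would, after changes of sign, give a circuit of degree $\ge3$. So the $\chi_j$ are independent, and by faithfulness they are a basis of the character lattice. A nonzero weight $\sum m_j\chi_j\notin\Phi$ would lie in a circuit of degree $1+\sum|m_j|\ge3$. Hence every weight of $V$ is $0$ or some $\pm\chi_j$.

If $r=1$, then $G$ is $SL_2$ or $SO_3$, and $V=U^N\oplus\mathbb C^M$.

Let $r\ge2$. The weights of $V$ sum to zero, so $\chi_j$ and $-\chi_j$ have the same multiplicity $n_j$, and $n_j\to\infty$. The element with $\chi_1=-1$ and all other $\chi_j=1$ gives
$$c(1)\ge\dim V-2n_1-O(1).$$
If $r\ge3$, or if $0$ is a weight of $V$, then the element with $\chi_1=\chi_2=-1$ and all other $\chi_j=1$ is not scalar. It gives $c(-1)\ge2n_1+2n_2-O(1)$, contrary to (1.2).

So the weights of $V$ are exactly $\pm\chi_1,\pm\chi_2$. They are extreme in every irreducible summand in which they occur. If they form two Weyl orbits, the summands have dimension 2 and we are in type V. Otherwise $V$ is a multiple of a self-dual irreducible module of dimension 4. As $G$ has rank 2, it is $Sp_4$ or $SO_4$. ∎

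## 4.

Now assume that there is no $2$-critical element. We show that $(G,V)$ is of type I or II.

**(4.1)** *The centre $Z$ acts by scalars.*

Otherwise take a central element of prime order $p$ modulo scalars. It is $p$-critical by (2.4a), so $p$ is odd. Let $\zeta$ be a primitive $p$-th root of unity.

Let $z$ be any non-scalar central element. Its eigenvalues on the large summands have $c(\varepsilon)\to\infty$, so they lie in $\mu_p$. Thus $z^p=1$ and $z$ is $p$-critical. By (3.1), $Z$ has exponent $p$, and
$$\operatorname{tr}_Vz=c(1)-c(\zeta)+O(1),\qquad \dim V=c(1)+(p-1)c(\zeta)+O(1).$$

If $d=1$, it follows that every nontrivial character of $Z$ has multiplicity $p\,c(\zeta)/|Z|+O(1)$ in $V$. If $d=p$, then $c(1)=c(\zeta)$, and every character which restricts to the identity on the scalars $\mu_p$ has multiplicity $p\dim V/|Z|+O(1)$. So all these characters occur in large summands.

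The character group of $Z$ embeds in the product of the groups $P_j/Q_j$ of weights modulo roots of the simple factors. The $p$-torsion of each $P_j/Q_j$ is cyclic. For $d=p$ the characters just found form a coset of a nontrivial subgroup, so they map onto this $p$-torsion for some $j$ where it is nonzero. In both cases, therefore, some factor has two opposite nonzero classes which both occur in large summands.

An irreducible module in a nonzero class contains the minuscule weights of that class. This gives a pair $\pm\chi$, contrary to (3.1iii).

**(4.2)** *Every simple factor is of type A, and its class in $P_j/Q_j$ is nonzero.*

A factor of any other type has a simple root with coefficient 2 in the highest root. Let $\omega$ be the corresponding fundamental coweight. The roots of even level have full rank, so $\exp(\pi\sqrt{-1}\,\omega)$ is $2$-critical by (2.4a).

If a factor is $PGL_n$, let $\zeta$ have prime order $p\mid n$. The element $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$ of $PGL_n$ is fixed by the $n$-cycle, so it is $p$-critical by (2.4a). The restriction of $\Phi$ to this factor contains all its roots. Hence $p=2$ by (3.1iii), again a contradiction.

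On a factor of type $A_{n-1}$ we may now write all weights as integer vectors $\mu$ with the same sum $k$, where $0<k<n$. The number $d$ is a multiple of $n/\gcd(n,k)$. We freely use diagonal elements of $GL_n$, since rescaling them into $SL_n$ multiplies all eigenvalues by one constant. As $d\mid e_j$, every non-scalar $h$ satisfies
$$b(h,\varepsilon)\le c<\dim V/d.\tag{4.3}$$

**(4.4)** *On each factor, the weights in $\Phi$ have entries $0$ and $1$.*

The values of $\mu_1$ on $\Phi$ form an interval of integers containing $0$ and $1$. Take $h=\operatorname{diag}(-1,1,\dots,1)$. By (2.4b) the weights with $\mu_1$ even are balanced if the value $2$ occurs. Those with $\mu_1$ odd are balanced if $-1$ occurs. Since $h$ is not $2$-critical, these values do not both occur.

Suppose $2$ occurs, so that $\mu_1\ge0$ on $\Phi$. In each large summand the mean of $\mu_1$ is $k/n$. So the proportion of weights with $\mu_1$ even is at least $1-k/n\ge1/d$, and the first inequality is strict for some large summand. By (2.3) this contradicts (4.3). The case of $-1$ follows on replacing $\mu$ by $(1,\dots,1)-\mu$.

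Thus there is only one large summand, a tensor product of exterior powers $\bigwedge^k\mathbb C^n$.

**(4.5)** *We have $k=1$ or $k=n-1$ on each factor.*

Otherwise take $h=\operatorname{diag}(-1,-1,1,\dots,1)$. The weights with $\mu_1+\mu_2$ even are balanced by (2.4b). If $2k=n$, so are the others, and $h$ is $2$-critical. If $2k\ne n$, then $n\ge5$ and $d\ge3$. The proportion of even weights is
$$1-\frac{2k(n-k)}{n(n-1)}\ge\frac{n-2}{2n-2}>\frac13,$$
contrary to (4.3). After applying automorphisms we may assume $k=1$ throughout.

**(4.6)** *There are at most two factors, of coprime sizes.*

Given three factors, choose subsets of their standard bases of relative sizes $\alpha,\beta,\gamma\in[1/3,1/2]$. Let $h$ act by $-1$ on these subsets and by $1$ on their complements. The weights with eigenvalue $1$ have membership patterns $110$, $101$, $011$, $000$. Distribute over these four sets, uniformly, the positive masses
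$$\frac{\alpha+\beta-\gamma}2,\qquad\frac{\alpha+\gamma-\beta}2,\qquad\frac{\beta+\gamma-\alpha}2,\qquad1-\frac{\alpha+\beta+\gamma}2.$$
All marginals are uniform, so these weights form a balanced set. They make up at least half of $\Phi$.

If two sizes have a common divisor $e>1$, choose two subsets of relative size $1/e$. The patterns $11$ and $00$ again give a balanced set containing at least half of $\Phi$.

In both cases (4.3) forces $d=2$, so all sizes equal $2$. But then $\operatorname{diag}(-1,1)$, placed in two factors, is $2$-critical.

We have reached $G=SL_a\times SL_b$ with $\gcd(a,b)=1$, and $V=(\mathbb C^a\otimes\mathbb C^b)^N\oplus V_0$. Here $d=ab$ and $c\le N+O(1)$.

**(4.7)** *Either $V_0=0$, or $G=SL_3$ and $V_0$ is a multiple of $S^2U^*$.*

Let $A\otimes B$ be an irreducible summand of $V_0$, say with $A\not\cong\mathbb C^a$. By (4.1) we may write its weights with sum 1 in both factors. Write $x_1,\dots,x_a$ and $y_1,\dots,y_b$ for the standard weights. Every $y_j$ is a weight of $B$.

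The highest weight $\lambda$ of $A$ has $\lambda_a<0$. It dominates $(1,1,0,\dots,0,-1)$ if $a\ge3$, and it dominates $(2,0,\dots,0,-1)$ if $\lambda_1\ge2$. Leave aside the case $(a,b)=(3,1)$, $\lambda=(1,1,-1)$, which is $S^2U^*$. We can then choose a weight $\mu$ of $A$ and a set $I$ as follows:

- if $a=2$ or $(a,b)=(3,1)$, take $\mu=(2,0,\dots,0,-1)$ and $I=\{1\}$;
- otherwise take $\mu=(1,1,0,\dots,0,-1)$ and $I=\{1,2\}$.

Let $J=\{1,\dots,\lceil|I|b/a\rceil-1\}$, so that $b\notin J$. Put $t=(|I|b-|J|a)/2$, so that $0<t\le a/2$. Consider
$$(b,\dots,b;\,a,\dots,a)-t(\mu+y_b).$$
Its entries on $I$ equal $|J|a/|I|$, and all other entries are positive. The sums over $I$ and $J$ agree, as do the sums over their complements. Hence it is a positive combination of all the $x_l+y_j$ with $(l,j)\in(I\times J)\cup(I^c\times J^c)$.

Together with $\mu+y_b$, these weights form a balanced set. The non-scalar element acting by $-1$ on $I$ and $J$ is constant on it. Unless $(a,b)=(2,1)$, the set contains at least two elements of $\Phi$. This gives $c\ge2N-O(1)$, a contradiction.

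For $(a,b)=(2,1)$ the set is a circuit of degree 4. Then $c(\sqrt{-1})\ge N-O(1)$, so $\sum e_j\ge4N-O(1)$. This is impossible since $\dim V=2N+O(1)$.

**(4.8)** Finally let $V=U^N\oplus(S^2U^*)^M$ with $M\ge1$, and take $h=\operatorname{diag}(-1,-1,1)$. A vector of $V(h,1)$ consists of $N$ vectors on the third axis, $M$ binary quadratic forms, and $M$ multiples of the square of the third coordinate. The centralizer of $h$ is $GL_2$, and its centre acts on the $SL_2$-invariants with weights of both signs. By (1.5),
$$c\ge b(h,1)=N+M+\max(1,3M-3)-1.$$
But $c<N+2M$ by (4.3). Thus $M=1$, which is type II. In this case $c\ge N+1$ and $i=1$.

**(4.9)** It remains to bound $i$ in types III–VII. By (1.2) and (1.3), every non-scalar $h$ gives
$$di\le\dim V-b(h,1)-b(h,-1).$$
The skew and the symmetric $N\times N$ matrices of rank $\le2$ form cones of dimension $2N-3$ and $2N-1$. Taking Gram matrices, we get the following values.

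| Type | $h$ | $b(h,1)$ | $b(h,-1)$ | $d$ | Bound for $i$ |
|---|---|---|---|---|---|
| III | $-1\in SL_2$ | $M$ | $2N-3$ | 1 | 3 |
| IV | $\operatorname{diag}(1,-1,-1)$ | $N+M$ | $2N-1$ | 1 | 1 |
| V | $(1,-1)$ | $2N_1-3$ | $2N_2-3$ | 2 | 3 |
| VI | $\operatorname{diag}(1,1,-1,-1)$ | $2N-3$ | $2N-3$ | 2 | 3 |
| VII | $\operatorname{diag}(1,1,-1,-1)$ | $2N-1$ | $2N-1$ | 2 | 1 |

We show in (5.2) that $H$ generates $\operatorname{Pic}X$, so $i$ is the index. This proves Theorem 1.

## 5.

We turn to Theorem 2.

**(5.1) Existence.** Take $c$ general invariants of degree $e$, as follows.

| Type | Multiplicities | $e$ | $c$ | $\dim X$ | $i$ |
|---|---|---|---|---|---|
| II | | 3 | $N+1$ | $2N-4$ | 1 |
| III | $M=2N-3$ | 2 | $2N-3$ | $2N-4$ | 3 |
| IV | $M=N-1$ | 2 | $2N-1$ | $2N-4$ | 1 |
| V | $N_1=N_2=N$ | 2 | $2N-3$ | $2N-4$ | 3 |
| VI | | 2 | $2N-3$ | $2N-8$ | 3 |
| VII | | 2 | $2N-1$ | $2N-6$ | 1 |

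By Bertini's theorem it suffices to check that the invariants of degree $e$ have no common zero on $Y$, and that the cone over $Y\setminus Y^\circ$ has dimension at most $c$. Connectedness is shown in (5.2).

In types III–VII the first condition follows from the first fundamental theorem of invariant theory. Write $Q$ for the Gram matrix of the vectors in $U^N$, and $x$ for the component in $\mathbb C^M$. A nontrivial stabilizer forces the following:

- III: $x=0$ or $Q=0$.
- IV: $\operatorname{rk}Q\le1$, or else $x=0$ and $\operatorname{rk}Q\le2$.
- V: one of the two Gram matrices vanishes.
- VI, VII: $\operatorname{rk}Q\le2$.

For IV and VII we use that an element of $SO_n$ fixing a nondegenerate hyperplane pointwise is the identity. Each of these loci has dimension at most $c$.

In type II write a point as $(v_1,\dots,v_N,q)$. The group $\hat G=GL_3$ acts on $q$ by $q\mapsto\det(g)\,q\circ g^{-1}$. We have the cubic invariants $\det q$, $\det(v_j,v_k,v_l)$ and $Q_{jk}=q(v_j,v_k)$.

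If they all vanish, then $q$ is a product of two linear forms, one of which vanishes on all $v_j$. For $q=0$ we choose a nonzero form with this property. Taking this form as the third coordinate, we see that $\operatorname{diag}(t,t,t^{-2})$ drives the point to zero. So the cubic invariants have no common zero on $Y$.

The stabilizer is trivial if the $v_j$ span $U$. Suppose they span a plane $S$ on which $q$ is nondegenerate. A stabilizing $g$ fixes $S$ pointwise, so $\det g=1$. It then preserves the complementary line $S^\perp$, so $g=1$. Hence on $Y\setminus Y^\circ$ all $\det(v_j,v_k,v_l)$ vanish and $\operatorname{rk}Q\le1$. The listed invariants define a finite map, so the cone over this locus has dimension at most $N+1$.

**(5.2) Topology.** In the examples of (5.1) with $\dim X\ge4$, and in all types for large $\dim X$, the preimage of $Y^\circ$ in $V$ has a complement of codimension $\ge2$.

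In type I this complement is the unstable locus, whose codimension grows with $N$ (cf. [Ki]). In the other types it lies in the locus where the vectors in some standard module fail to span, together with $\{x=0\}$ in type III. The relevant multiplicities are large by (4.9). In particular, in type III the inequalities $c(1)\ge c(-1)\ge2N-3$ give $M\ge2N-5$.

So the preimage of $Y^\circ$ is 2-connected, and
$$\pi_1(Y^\circ)=0,\qquad\pi_2(Y^\circ)=\pi_1(\hat G)\cong\mathbb Z\oplus\pi_1(G),$$
where the projection to $\mathbb Z$ is given by $\theta$. Therefore $H^2(Y^\circ,\mathbb Z)=\mathbb ZH$, and the torsion of $H^3(Y^\circ,\mathbb Z)$ is dual to $\pi_1(G)$. We must transfer this to $X$.

In type I, $Y^\circ=Y$ is a projective manifold and $X$ is the zero locus of a section of an ample bundle. Sommese's theorem [La, Theorem 7.1.1] says that $H^k(Y,\mathbb Z)\to H^k(X,\mathbb Z)$ is bijective for $k<\dim X$.

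In the other types we may take the equations general, since the smooth complete intersections in $Y^\circ$ of given degrees form a connected family. We use the theorem of Goresky and MacPherson [GM, Part II, 1.2]. If a connected smooth variety of dimension $n$ maps to a projective space with finite fibres, then the inclusion of the preimage of a general hyperplane induces isomorphisms on $\pi_k$ for $k<n-1$. We apply this to one equation at a time.

In types II, V, VI and VII all the linear systems involved are base point free, by (5.1). In type IV equality holds in (4.9), so all degrees are 1 or 2; linear equations merely decrease $M$, and the quadrics have no base points. In type III we impose the equations of even degree first. They already remove the locus $x=0$, on which all invariants of odd degree vanish. On what remains, the systems of odd degree have no base points.

Since $X$ is Fano, $\operatorname{Pic}X=H^2(X,\mathbb Z)=\mathbb ZH$. The group $\pi_1(G)$ is $\mathbb Z/2$ in types IV and VII and trivial otherwise. This proves Theorem 2.

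## 6.

We now prove Theorem 3. If $G$ acts trivially on $E$, then $E$ is a sum of powers of $\theta$, and $X$ is a complete intersection. So consider a sequence with $\dim X\to\infty$ in which a fixed simple factor $G_1$ acts nontrivially on $E$.

If $g\in\hat G$ fixes a semistable vector $v$, it fixes all values $s(v)$, so it acts trivially on $E$. The kernel of $E$ is a normal subgroup not containing $G_1$, so it centralizes $G_1$. Thus:

**(6.1)** *If $V(h,\varepsilon)$ contains a semistable vector, then $h$ centralizes $G_1$.*

**(6.2)** *The irreducible summands of $V$ have bounded dimension.*

Suppose that a summand $W$ has highest weight tending to infinity on a factor $G_2$. By (1.4), $W$ contains semistable vectors, so $G_1$ acts nontrivially on it. If $G_2=G_1$, then (2.1) contradicts (6.1).

Otherwise take fundamental coweights $\omega_1,\omega_2$ of $G_1,G_2$, and put $h=\exp(2\pi\sqrt{-1}(\omega_1+\omega_2)/7)$. The pairs of levels of $W$ form the product of two progressions. The first has terms of both signs, and the second grows in both directions. So some eigenspace of $h$ has parts of unbounded dimension in each of the four open quadrants.

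By (1.4), the semisimple part of $Z_G(h)^\circ$ has invariants on this eigenspace with weights in each quadrant. A suitable product of them is a nonconstant invariant of $Z_G(h)^\circ$. By (1.5) this contradicts (6.1).

Hence $V$ decomposes as in (2.2), although the action on the large summands need not be faithful. Lemma (2.3) and (2.4) remain valid.

**(6.3)** Suppose a simple factor acts nontrivially on a large summand, and not as $SL_n$ on $\mathbb C^n$ or its dual. We claim that the factor contains a noncentral $h'\in T$, with two values $\varepsilon_0\ne\varepsilon_1$, such that the following holds. For every $t\in[0,1/2]$ there is a probability measure on $\Phi$ with barycentre $0$, with mass $t$ on $\Phi(h',\varepsilon_1)$ and mass $1-t$ on $\Phi(h',\varepsilon_0)$.

Outside type A, take the element from (4.2). It splits the weights of the summand into two balanced sets.

In type $A_{n-1}$ let $\omega$ be the $\lfloor n/2\rfloor$-th fundamental coweight and $h'=\exp(\pi\sqrt{-1}\,\omega)$. The first and last fundamental weights have level at least $1/3$, and the others have level at least $2/3$. So the levels of the summand extend at least $2/3$ to both sides of zero. If $s$ is a level nearest to zero, then $s-1$ and $s+1$ are levels too. By (2.4b), we can use these three levels with any mass $t\le1-|s|$ on level $s$. This proves the claim.

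**(6.4)** Apply this to $G_1$ with $t=0$. By (2.3) and (6.1), $G_1=SL_a$, and it acts on each large summand trivially, by $\mathbb C^a$, or by its dual. The trivial case contradicts (6.1). So does the occurrence of both $\mathbb C^a$ and its dual when $a\ge3$: the weights restricting to $\pm x_1$ are balanced, and they are trivial on $\operatorname{diag}(1,t,t^{-1},1,\dots,1)$.

We may therefore write $\Phi=\{x_1,\dots,x_a\}\times\Phi'$.

No element $h'$ of the product of the other factors can have the property in (6.3). Indeed, take $t=1/a$ and project the measure to $\Phi'$. Pair the part of mass $1/a$ with $x_1$, and the rest uniformly with $x_2,\dots,x_a$. We obtain a balanced set on which $\operatorname{diag}(\varepsilon_0/\varepsilon_1,1,\dots,1)\cdot h'$ is constant, contrary to (6.1).

A central element separating two large summands would also have that property. So there is just one large summand, and it is a tensor product of standard modules. The balanced sets of (4.6), chosen to involve $G_1$, show that it has at most two nontrivial factors, of coprime sizes. Thus $V$ has a submodule of type I and of bounded codimension.

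**(6.5)** Let $G$ be simple, so that $G=SL_a$ and $V=U^N\oplus V_0$. If $V_0\ne0$, it has a weight $\psi\notin\{x_1,\dots,x_a\}$. Write $-\psi=\sum m_jx_j$ with integers $m_j\ge0$ and $\min m_j=0$. This gives a circuit of degree $1+\sum m_j$.

If two of the $m_j$ vanish, some noncentral element is trivial on the circuit. Otherwise its degree exceeds $a$, because $\psi$ is not one of the $x_j$. Then the element from (2.4c) is noncentral. Both cases contradict (6.1). Hence $V_0=0$, and Theorem 3 is proved.

## 7.

The argument does not compute $n_0(G)$, and it leaves the following points open.

**(7.1) Question.** How fast must $n_0(G)$ grow with $\dim G$? New Fano manifolds could still come from sequences in which the group grows as well.

**(7.2) Question.** Can the bounded complement in Theorem 3 be nonzero when $G$ is not simple?

**(7.3) Question.** Does the list of groups stay the same when $\mathbb P(V)$ is replaced by a weighted projective space?
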